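# Unbounded conversion factor of giant spikes growing from weak noise in gyrotrons

Claude

*Autonomous unpublished manuscript*

**Abstract**

*We prove that the averaged gyrotron equations place no ceiling on the ratio of the peak output power to the electron beam power, or on its ratio to the mean output power. Simulations have given 6–9 for the first ratio and a few hundred for the second. At fixed current and pitch factor, a long tube with a large negative cyclotron detuning $\Delta$ turns almost every sufficiently weak initial field into a spike of universal shape, for which both ratios grow at least as $|\Delta|^{1/2}$. The spike comes from a fast forward-wave mode whose feedback is the weak reflection at the end of the beam. The result is asymptotic, concerns the first spike after switch-on, and does not rely on longitudinal deceleration of the electrons.*

Rogue waves, isolated pulses far above the mean level of a wave field, occur in oceans, optical fibers, lasers and plasmas [1,2]. In an electronic oscillator such a pulse is also measured by the conversion factor $K$, the ratio of the radiated power to the beam power. Values $K>1$ were obtained in Cherenkov superradiance [3,4], where a pulse collects energy as it slips along the beam. Superradiant bursts are also known for the cyclotron interaction [5], and a pulsed gyrotron with $K>1$ was considered in [6].

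Ginzburg et al. [7] found numerically that a turbulent gyrotron emits spikes with $K=6\div9$, exceeding the mean power by a factor of $100\div150$. Later simulations examined the conditions of this regime [8] and raised the second figure to a few hundred [9]. For the fixed length used in [9], the spikes were highest at $\Delta=-0.7$ and weakened at more negative detuning. To our knowledge, it has remained open whether the equations bound either ratio.

In this paper we show that they do not. The current, the pitch factor, the boundary conditions and the form of the initial perturbation can be kept as in [7,9]. Only the detuning and the length have to be increased together.

We use the model of Ref. [7]. The amplitude $a(Z,\tau)$ of a waveguide mode near cutoff and the normalized transverse and longitudinal momenta $p$, $p_\parallel$ obey, for $0<Z<L$,

$$
\begin{aligned}
&i\partial_Z^2a+\partial_\tau a=iI_0\langle p/p_\parallel\rangle,\\
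&\Big(\partial_Z+\frac{g_0^2}{4}\partial_\tau\Big)p+\frac{ip}{p_\parallel}\Big(\Delta-1+|p|^2+\frac{p_\parallel^2-1}{g_0^2}\Big)=\frac{ia}{p_\parallel}+\frac{\beta_{\perp0}^2}{2}\partial_Za,\\
&\Big(\partial_Z+\frac{g_0^2}{4}\partial_\tau\Big)p_\parallel=-\frac{g_0^2\beta_{\perp0}^2}{2}\,\mathrm{Re}\Big(\frac{p^*}{p_\parallel}\partial_Za\Big).
\end{aligned}\tag{1}
$$

Here $I_0$ is the current parameter, $g_0$ is the pitch factor, and $\beta_{\perp0}$ is the initial transverse velocity divided by the speed of light. Brackets denote the average over the entrance phase $\theta$. At the cathode neck, $a=0$, $p=e^{i\theta}$ and $p_\parallel=1$. The reflectionless condition [10] at $Z=L$ is equivalent to continuing the waveguide to all $Z>L$, with no current and no initial field there.

Put $v=4/g_0^2$, $s=v\tau$, $I=I_0/v$ and $\varkappa=g_0^2/(1+g_0^2)$. In the weakly relativistic limit $\beta_{\perp0}\to0$ we have $p_\parallel=1$ and

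$$
\partial_sa+\frac iv\partial_Z^2a=iI\chi\langle p\rangle,\qquad
(\partial_s+\partial_Z)p+i(\Delta-1+|p|^2)p=ia,\tag{2}
$$

where $\chi$ is the indicator of $(0,L)$. We return to finite $\beta_{\perp0}$ at the end. The non-oscillating state is $a=0$, $p=e^{i\vartheta}$, with $\vartheta=\theta-\Delta Z$. At $s=0$ we add to it a field $\varepsilon a_0(Z)$, with $a_0\in L^2(0,L)$.

The conversion factor of [7] can be expressed through the radiated energy $W$:

$$
K=\frac{2\varkappa}{I_0}\,\mathrm{Im}(a\,\partial_Za^*)\big|_{Z=L}=\frac{\varkappa}{I}\frac{dW}{ds},\qquad W=\int_L^\infty|a|^2dZ.\tag{3}
$$

The energy balance is

$$
\frac d{ds}\Big[\int_0^\infty|a|^2dZ+I\int_0^L\langle|p|^2\rangle dZ\Big]=I\big(1-\langle|p|^2\rangle_{Z=L}\big)\le I.\tag{4}
$$

Hence the long-time mean $\bar K$, understood as an upper limit, does not exceed $\varkappa$.

We also need the Strichartz estimate [11]. If $\partial_su+(i/v)\partial_Z^2u=f$ on the line, then on any unit interval $[s_0,s_0+1]$

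$$
\Big(\int\|u\|_\infty^4\,ds\Big)^{1/4}\le C\Big(\|u(s_0)\|_2+\int\|f\|_2\,ds\Big).\tag{5}
$$

By odd reflection it holds on the half-line as well. Since $|p|$ changes along a trajectory at a rate of at most $|a|$, Eqs. (4) and (5) give a unique global solution of (2).

Waves $e^{i\omega s-ikZ}$ obey $\omega=k^2/v$, and the beam line is $\omega=k-\Delta$. For $\Delta<0$ the two curves cross at a forward wavenumber $k_+$ and a backward wavenumber $-k_-$, where

$$
k_\pm=\frac v2(\nu\pm1),\qquad\omega_\pm=\frac{k_\pm^2}{v},\qquad\nu=\sqrt{1-g_0^2\Delta}.
$$

The forward group velocity is $\nu+1$ times the beam velocity. Our large parameter is $\nu$. We assume $I\ge1$, which includes the case $I_0=3$, $g_0=1.3$ of [7,9].

The growth rate of the spike is determined by the functions

$$
R(d)=\frac id+\frac1{d^2},\qquad h(d)=iIR(d)-2d,\qquad\mathrm{Re}\,d>0.
$$

With $r=|d|^2$ one finds $\mathrm{Re}\,h=\mathrm{Re}\,d\,(2I\,\mathrm{Im}\,d/r^2-I/r-2)$. In the region $\mathrm{Re}\,h\ge0$ we therefore have

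$$
\mathrm{Im}\,d\ge\frac r2+\frac{r^2}I,\qquad(\mathrm{Re}\,d)^2\le r-\Big(\frac r2+\frac{r^2}I\Big)^2,\tag{6}
$$

with equality on its boundary. The last function of $r$ has a negative second derivative. So the region has a unique rightmost point $d_*$, and its boundary has nonzero curvature there. At this point $h'=2I(\mathrm{Re}\,d)^2(r-4\,\mathrm{Im}\,d)/r^3$ is real and negative. Taking $r=4/9$ in (6) gives

$$
\gamma_*^2\equiv(\mathrm{Re}\,d_*)^2\ge1760/6561>1/4 .
$$

The shape of the spike is determined by the stationary equations of a gyro-traveling-wave tube [12]. For $d$ near $d_*$ put $\gamma=\mathrm{Re}\,d$, and define real $\mu$ and $b$ by $d+h(d)=\mu d+ib$. Consider

$$
(1+\mu)A'+ibA=iI\langle P\rangle,\qquad P'=-i(|P|^2-1)P+iA\tag{7}
$$

for functions $A(\xi)$ and $P(\xi,\theta)$. For $P=e^{i\theta}(1+z)$ the linearized motion equation is $z'=-2i\,\mathrm{Re}\,z+iAe^{-i\theta}$. The linearized system has a solution $(A_1,P_1=e^{i\theta}z)$ with $A_1=e^{d\xi}$ and $z\to0$ as $\xi\to-\infty$.

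For any linear solution, the derivative of $(1+\mu)|A|^2+I\langle|z|^2\rangle$ equals $-4I\langle\mathrm{Re}\,z\,\mathrm{Im}\,z\rangle\le2I\langle|z|^2\rangle$. Linear solutions thus grow no faster than $e^\xi$. Integrating the equation for $z$ gives the same bound in the $C^1$ norm in $\theta$. The nonlinear terms are at least quadratic and $2\gamma>1$, so Duhamel's formula from $\xi=-\infty$ is a contraction for large negative $\xi$. It yields a unique solution

$$
A=A_1+A_2,\qquad P=e^{i\theta}+P_1+P_2,\qquad(A_2,P_2)=O(e^{2\gamma\xi}),
$$

which depends continuously on $d$. The same bound holds for $A_2'$, $A_2''$, $P_2'$ and $\partial_\theta P_2$. The integral $(1+\mu)|A|^2=I(1-\langle|P|^2\rangle)$ extends the solution to all $\xi$.

At $d=d_*$ we have $\mu=1$. For this solution we define the transverse efficiency

$$
\eta(\xi)=1-\langle|P|^2\rangle=2|A|^2/I,\qquad\eta_*=\sup_\xi\eta\in(0,1].
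$$

It depends only on $I$. Our main result is the following.

*Fix $g_0$ and $I_0$ with $I\ge1$, and fix $T>0$. Let $\nu$ be sufficiently large and let $\ell=L/\nu$ satisfy $\ln^2\nu\le\ell\le\sqrt\nu$. Apart from finitely many values of $L$, there is a nonzero bounded linear functional $\Lambda$ on $L^2(0,L)$ with the following property. If $\Lambda(a_0)\ne0$ and $\varepsilon$ is small enough, there is a moment $s_\varepsilon$ such that the solution of (2) satisfies*

$$
\int_{t_1}^{t_2}K(s_\varepsilon+t)\,dt=\frac{\varkappa\nu}{2}\Big[\int_{t_1}^{t_2}\eta(t)\,dt+o(1)\Big],\qquad-T\le t_1<t_2\le T.\tag{8}
$$

*The remainder tends to zero as $\nu\to\infty$, uniformly in $L$, $a_0$, $\varepsilon$, $t_1$ and $t_2$. Consequently,*

$$
\sup_sK\ge\varkappa\Big(\frac{\eta_*}2-o(1)\Big)\sqrt{1-g_0^2\Delta},\qquad
\frac{\sup_sK}{\bar K}\ge\Big(\frac{\eta_*}2-o(1)\Big)\sqrt{1-g_0^2\Delta}.\tag{9}
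$$

The mechanism involves waves in both directions. The end of the beam returns a fraction of order $\nu^{-2}$ of the forward wave amplitude. This weak wave crosses the beam without resonance, is reflected by the neck, and is amplified again. The loop bypasses the slow electron transit, so the growth rate stays of order one. Electrons over a length of order $\nu$ then give up a fraction $\eta$ of their rotational energy in a time of order one. This energy leaves about $\nu$ times faster than the beam can supply it.

We now prove the result. The linear part follows the theory of global instability of long systems [13]. The nonlinear part uses the comparison method of Guo and Strauss [14] and Grenier [15]. The main task is to make all estimates uniform in $\nu$. Below, $C$ and the $O$-symbols may depend on $g_0$, $I_0$ and $T$, but not on $\nu$ or $L$.

We first locate the rapidly growing modes. Write $p=e^{i\vartheta}[1+\mathrm{Re}(Xe^{-i\vartheta})+i\,\mathrm{Re}(Ye^{-i\vartheta})]$. In the linear approximation the current is $J=(X+iY)/2$, and

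$$
(\partial_s+\partial_Z+i\Delta)X=ia,\qquad(\partial_s+\partial_Z+i\Delta)Y=a-2X,\qquad X=Y=0\ \text{ at }Z=0.
$$

Together with the field equation, this defines a semigroup on $L^2(0,\infty)\oplus L^2(0,L)^2$. For solutions proportional to $e^{\sigma s}$ with $\mathrm{Re}\,\sigma\ge1/2$ we obtain

$$
a''+k^2a=I_0J,\qquad J=R(D)a,\qquad a(0)=0,\qquad a'(L)+ika(L)=0.\tag{10}
$$

Here $k^2=-iv\sigma$ with $\mathrm{Re}\,k>0>\mathrm{Im}\,k$, and $D=\partial_Z+\sigma+i\Delta$. The inverse $D^{-1}$ is taken with zero data at $Z=0$. Its norm is at most 2 in both $L^2$ and $L^\infty$.

The field of a given current is $a=a_++a_-$, where

$$
a_+=\frac{iI_0}{2k}\Big[\int_0^Ze^{-ik(Z-Z')}J\,dZ'-\int_0^Le^{-ik(Z+Z')}J\,dZ'\Big],\qquad
a_-=\frac{iI_0}{2k}\int_Z^Le^{ik(Z-Z')}J\,dZ'.
$$

Since $|k|^2\ge v/2$ and $|k|\,|\mathrm{Im}\,k|\ge v/4$, we have $\|a_\pm\|_2+|a_\pm(0)|\le C\|J\|_2$. Moreover,

$$
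Da_\pm=\delta_\pm a_\pm\pm\frac{iI_0}{2k}J,\qquad\delta_\pm=\sigma+i\Delta\mp ik=\frac iv(k-k_\pm)(k+k_\mp).
$$

Applying $D^{-1}$ gives $\|D^{-1}a_\pm\|_2\le C\|J\|_2/|\delta_\pm|$. The loop $J\mapsto a\mapsto R(D)a$ therefore has norm below $1/2$ unless one of $|\delta_\pm|$ is at most a fixed constant. In that case

$$
\sigma=i\omega_\pm+d,\qquad d=O(1),\qquad k=k_\pm-id/\nu+O(\nu^{-2}).\tag{11}
$$

Outside these two neighborhoods there are no eigenvalues with $\mathrm{Re}\,\sigma\ge1/2$, and the resolvent is uniformly bounded.

Inside them, let $y(Z)$ solve the first two equations of (10) with $y(0)=0$, $y'(0)=1$. Eigenvalues are the zeros of $F(\sigma)=y'(L)+iky(L)$. The Laplace transform of $y$ is $1/Q$, where

$$
Q(\lambda)=\lambda^2+k^2-I_0R(\lambda+\sigma+i\Delta).
$$

For $\mathrm{Re}\,\lambda\ge-1/4$ the last term is bounded. By Rouché's theorem, $Q$ has exactly two zeros there, $\lambda_1=-ik+m_1$ and $\lambda_2=ik+m_2$. Up to factors $1+O(1/\nu)$,

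$$
m_1=\frac{iI}{\nu}R(\delta_+),\qquad m_2=-\frac{iI}{\nu}R(\delta_-),\qquad Q'(\lambda_{1,2})=\mp2ik.
$$

We move the inversion contour to $\mathrm{Re}\,\lambda=-1/4$ and subtract $1/(\lambda^2+k^2)$, whose integral along this line vanishes. The remaining integral converges absolutely, also after two differentiations in $Z$. This gives

$$
y=\frac{e^{\lambda_1Z}}{Q'(\lambda_1)}+\frac{e^{\lambda_2Z}}{Q'(\lambda_2)}+O(e^{-Z/4}),\tag{12}
$$

with the same remainder estimate for $y'$ and $y''$.

Let $\Psi$ be minus the ratio of the $\lambda_1$ term of $F$ to the rest of $F$. It is analytic in $d$ and equals $(m_1/2ik)e^{(\lambda_1-\lambda_2)L}[1+O(1/\nu)]$. The characteristic equation is $\Psi=1$. Near $i\omega_\pm$ we have $\delta_\pm=d+O(1/\nu)$ and $R(\delta_\mp)=\pm(v\nu)^{-1}[1+O(1/\nu)]$. For the two resonances we find

$$
\Psi_+=\frac{IR(d)}{v\nu^2}\,e^{\ell h(d)-2ik_+L}\big[1+O(\ell/\nu)\big],\qquad
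\Psi_-=-\frac{I}{v^2\nu^3}\,e^{\ell h(d)-2ik_-L}\big[1+O(\ell/\nu)\big].\tag{13}
$$

Also $\partial_L\ln\Psi_+=-2ik_++O(1/\nu)$. Note that $R$ has no zeros for $\mathrm{Re}\,d>0$.

The extra factor $1/\nu$ in $\Psi_-$ decides the competition between the resonances. By (13), forward modes satisfy $\ell\,\mathrm{Re}\,h=2\ln\nu+O(1)$, while backward modes satisfy $\ell\,\mathrm{Re}\,h=3\ln\nu+O(1)$. On a level curve $\mathrm{Re}\,h=\alpha$ with small $\alpha>0$, the maximum of $\mathrm{Re}\,d$ is $\gamma_*-\alpha/|h'(d_*)|+O(\alpha^2)$. Here $\alpha^2=O(1/\ell)$, because $\ell\ge\ln^2\nu$.

In a fixed small neighborhood of $d_*$, the forward equation reads

$$
H(d)=\frac{2\ln\nu+2ik_+L+2\pi in}{\ell},\qquad n\in\mathbb Z,
$$

where $H=h+O(1/\ell)$ is analytic and has an inverse $G$. Its roots $d_n$ are simple and are spaced by $O(1/\ell)$. The largest forward growth rate is therefore $\gamma_*-(2\ln\nu+O(1))/(\ell|h'(d_*)|)$. For large $\nu$ it exceeds every backward growth rate.

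The nonzero curvature at $d_*$ means that $\mathrm{Re}\,G$ is strictly concave along vertical lines, with $\mathrm{Re}\,G''$ bounded below by a positive constant. The maximum of $\mathrm{Re}\,d_n$ is thus attained at one index or at two adjacent indices. Differentiation of $\Psi_+=1$ gives $\partial_Ld_n=[2ik_++O(1/\nu)]/[\ell H'(d_n)]$, so that

$$
\partial_L\mathrm{Re}(d_{n+1}-d_n)=-\frac{4\pi k_+}{\ell^2}\big[\mathrm{Re}\,G''+o(1)\big]+O\Big(\frac1{\nu\ell}\Big)<0 .
$$

Ties therefore occur only at finitely many $L$ in our window, and we exclude these values. There is then a single dominant eigenvalue $\sigma=i\omega_++d$, and $d\to d_*$ as $\nu\to\infty$. From now on $d$, $\gamma$, $\mu$ and $b$ refer to this eigenvalue.

Next we find how this mode is excited. For the initial data $(a_0,0,0)$, the field component of the resolvent on $(0,L)$ is

$$
-iv\,y*a_0+iv\,\frac{\Lambda(a_0)}{F(\sigma)}\,y,\qquad
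\Lambda(a_0)=\int_0^L(y'+iky)(L-Z)\,a_0(Z)\,dZ,\tag{14}
$$

where $*$ is the causal convolution. The functional in the theorem is $\Lambda$ evaluated at the dominant eigenvalue. It is nonzero because its kernel equals 1 at $Z=L$. Other data give the same denominator $F$, so the pole is simple and its spectral projection has rank one.

Fix $\gamma_0\in(1/2,\gamma_*)$ independently of $\nu$. Choose $\gamma_1\in(\gamma_0,\gamma)$ above the real parts of all other eigenvalues. By the Gearhart–Prüss theorem [16], a semigroup on a Hilbert space is $O(e^{\gamma_1s})$ if its resolvent is bounded for $\mathrm{Re}\,\sigma\ge\gamma_1$. Hence the linear solution consists of the dominant mode and a remainder of norm at most $C_\nu\varepsilon e^{\gamma_1s}$. Here $C_\nu$ may depend on the tube and on $a_0$. Estimate (5) and integration along trajectories give the same bound for the sup norms of $X$ and $Y$ in the remainder.

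If $\Lambda(a_0)\ne0$, let $s_\varepsilon$ be the moment at which the dominant mode has $|a(L)|=1$, and put $t=s-s_\varepsilon$. A common phase of $a$ and $p$ can be removed by relabeling $\theta$, so we take $a(L)=1$. As $\varepsilon\to0$, we have $s_\varepsilon\to\infty$, and the remainder is $e^{\gamma_1t}$ times a factor that tends to zero.

To describe the mode itself, put $x=(Z-L)/\nu$ and $\Phi=\omega_+t-k_+(Z-L)$. We have

$$
\lambda_1=-ik_++(\mu d+ib)/\nu+O(\nu^{-2}),\qquad\mathrm{Re}\,\lambda_2=\gamma/\nu+O(\nu^{-2}).
$$

Since $\Psi_+=1$, also $|e^{\lambda_2L}|=O(\nu^{-2})|e^{\lambda_1L}|$. The quantity $e^{\ell/2}$ exceeds every power of $\nu$, so (12) shows that the normalized mode is $e^{\lambda_1(Z-L)}+O(\nu^{-2})$ on $(0,L)$. Beyond $L$ it is $e^{-ik(Z-L)}$. The electron components are $X=iD^{-1}a$ and $Y=D^{-1}a-2iD^{-2}a$, and $D$ acts on $e^{\lambda_1Z}$ as $d+O(1/\nu)$.

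These formulas match Eqs. (7) through a substitution that we call the lift of $(A,P)$:

$$
\begin{aligned}
&a=e^{i(\Phi+bx)}A(t+\mu x),\qquad p=e^{i(\Phi+bx)}P(t+\mu x,\ \vartheta-\Phi-bx)&&(x<0),\\
&a=e^{i\Phi}A(t-x)&&(x>0).
\end{aligned}\tag{15}
$$

Use the norm $\|(a,p)\|=\|a\|_2+\|p\|_2+\|p\|_\infty$, where the norms of $p$ include $\theta$. An envelope error of size $1/\nu$, spread over a length of order $\nu$, has norm $O(\nu^{-1/2})$. For sufficiently small $\varepsilon$, the exact linear solution $u_1$ therefore satisfies

$$
\|u_1-\mathrm{lift}(A_1,P_1)\|\le C\nu^{-1/2}e^{\gamma_0t},\qquad-s_\varepsilon\le t\le T.\tag{16}
$$

We now pass to the nonlinear stage. The choice of $\Phi$ gives

$$
e^{-i\Phi}\Big(\partial_t+\frac iv\partial_Z^2\Big)e^{i\Phi}=\partial_t+\partial_x+\partial_Z+\frac iv\partial_Z^2,\qquad
(\partial_t+\partial_Z)\Phi=(\partial_t+\partial_Z)\vartheta=-\Delta.
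$$

Hence the lift of a solution of (7) satisfies (2), apart from the terms in which the remaining $\partial_Z$ acts on an envelope. Each such derivative brings a factor $1/\nu$.

Let $u_2$ be the lift of $(A_2,P_2)$, with two modifications. First, we cut it off smoothly within $0<Z<1$. The resulting errors are $O(\nu e^{-\ell}e^{2\gamma t})$. Second, we mollify its field envelope over a width $1/\nu$ in $Z$, because the derivative of this envelope has a jump of relative size $O(1/\nu)$ at $Z=L$. The smoothed jump contributes $O(\nu^{-1/2}e^{2\gamma t})$ to the $L^2$ norm of the second derivative. The smoothing of the current step costs the same amount.

The pair $(\tilde a,\tilde p)=(0,e^{i\vartheta})+u_1+u_2$ satisfies the cathode conditions exactly. Its residual $f$ in (2) consists of the errors just listed, the envelope derivatives of $u_2$, and the change of the nonlinear terms caused by the difference in (16). This change is at most $Ce^{\gamma_0t}$ times that difference. Thus, for $-s_\varepsilon\le t\le T$,

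$$
\|f\|\le C\nu^{-1/2}e^{2\gamma_0t},\qquad\|\tilde p\|_\infty\le1+Ce^{\gamma_0t}.\tag{17}
$$

It remains to compare this pair with the true solution. Put $e=a-\tilde a$, $\zeta=p-\tilde p$ and $N^2=\|e\|_2^2+I\|\zeta\|_2^2$. The linear coupling terms cancel in $dN^2/dt$, and the outflow at $Z=L$ only decreases $N$. The nonlinearity contributes through

$$
(|p|^2-|\tilde p|^2)\,\mathrm{Im}(\zeta^*\tilde p)=\big[2\,\mathrm{Re}(\zeta^*\tilde p)+|\zeta|^2\big]\mathrm{Im}(\zeta^*\tilde p)\le M|\zeta|^2,
$$

where $M=\|\tilde p\|_\infty^2+\|\tilde p\|_\infty\|\zeta\|_\infty$. We obtain

$$
\frac{dN}{dt}\le MN+C\|f\|,\qquad(\partial_t+\partial_Z)|\zeta|\le M|\zeta|+\|e\|_\infty+\|f\|.\tag{18}
$$

The initial error is $-u_2$, of norm $O(\sqrt\nu\,e^{-2\gamma s_\varepsilon})$. For small $\varepsilon$ this is below $\nu^{-1/2}e^{-2\gamma_0s_\varepsilon}$.

As long as $\|\zeta\|_\infty\le e^{\gamma_0t}$, we have $M\le1+Ce^{\gamma_0t}$, and the excess over 1 is integrable on $(-\infty,T]$. Because $2\gamma_0>1$, the first inequality in (18) then gives

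$$
N\le C\nu^{-1/2}e^{2\gamma_0t}.\tag{19}
$$

By (5), the integral of $\|e\|_\infty$ over a unit time interval ending at $t$ obeys the same bound. The second inequality in (18) now gives $\|\zeta\|_\infty\le C\nu^{-1/2}e^{2\gamma_0t}$. For large $\nu$ this strictly improves the assumption on $\zeta$, so (19) holds up to $t=T$.

For $|t|\le T$, the true field in $Z>L$ therefore differs from $e^{i\Phi}A(t-x)$ by $O(\nu^{-1/2})$ in $L^2$. The norm of the latter is $O(\sqrt\nu)$, so

$$
W(s_\varepsilon+t)=\nu\int_{-\infty}^t|A(\xi)|^2d\xi+O(1).
$$

As $\nu\to\infty$ we have $d\to d_*$, and $|A|^2\to I\eta/2$ uniformly on $[-T,T]$. With (3) this proves (8). Choosing $[t_1,t_2]$ where $\eta$ is close to $\eta_*$, and using $\bar K\le\varkappa$, we obtain (9). ∎

The spike is high compared with its immediate surroundings too. At $t=0$ the energy in (4) is $IL+O(\nu)$. The mean of $K$ over the next electron transit time $L$ is therefore at most $2\varkappa+o(1)$.

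No special preparation of the seed is required. For any random $a_0$ that avoids the hyperplane $\Lambda=0$ almost surely, the probability of the spike tends to one as $\varepsilon\to0$. The seed $\sin(qZ)$ with $q=\pi/L$, used in the simulations [9], is also admissible. Indeed, (12), (14) and $F=0$ give

$$
\Lambda(\sin qZ)=\frac{q\,(\lambda_2+ik)\,e^{\lambda_2L}}{Q'(\lambda_2)}\,\frac{\lambda_1^2-\lambda_2^2}{(\lambda_1^2+q^2)(\lambda_2^2+q^2)}+O(\nu).
$$

Here $\lambda_1^2-\lambda_2^2=I_0R(d)+O(1/\nu)$ stays away from zero. The first term is thus at least of order $e^{\ell/2}/(L\nu^4)$, and it dominates.

The spike persists in the full system (1). Fix a tube and a seed as in the theorem, with $a_0\in H_0^1(0,L)$. For the equation in (5), the smoothing estimate of Kenig, Ponce and Vega [17] states that

$$
\sup_Z\|\partial_Zu\|_{L^2_s}\le C\Big(\|u|_{s=0}\|_{H^{1/2}}+\int\|f\|_{L^2_s}\,dZ\Big).
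$$

We apply it after odd reflection and a Galilean transformation to the electron frame. Together with (5), it bounds $a$ and $\partial_Za$ in $L^2$ along the trajectories, on any finite time interval, in terms of the seed and the maximum current. Equations (1) can thus be solved by contraction on successive short intervals while $p$ is bounded and $p_\parallel>1/2$.

On a fixed time interval, the terms containing $\beta_{\perp0}^2$ integrate to $O(\beta_{\perp0}^2)$ along each trajectory. Hence $p_\parallel=1+O(\beta_{\perp0}^2)$. By Gronwall's inequality and (5), the solution stays within $O(\beta_{\perp0}^2)$ of that of (2) in the norm used above. Equation (8) and the first bound in (9) therefore hold for (1) once $\beta_{\perp0}$ is small enough, depending on the tube and the seed. The analogue of (4), with $|p|^2+p_\parallel^2/g_0^2$ in place of $|p|^2$, limits the mean radiated power to the beam power.

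Thus, the conversion factors $6\div9$ and the peak-to-mean ratios of a few hundred found in [7–9] are not limits of the gyrotron equations. At the same current and pitch factor, both are exceeded by an arbitrarily large factor. The spike that does this grows spontaneously from generic weak noise, and its height and shape follow the law (8).

Two restrictions matter in practice. First, the theorem describes the first spike after switch-on. It does not establish recurrence or a probability distribution for spikes in the subsequent turbulence, which is the regime studied in [7–9]. Second, it is asymptotic, and we have not evaluated $\eta_*$ or the smallest admissible $\nu$. The parabolic approximation requires $\beta_{\perp0}^2|\Delta|\ll1$, so a large $\nu$ calls for slow electrons. The result therefore points to long low-voltage tubes, and we do not claim that $K=9$ can be surpassed with the 20 keV beam of Ref. [7].
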